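\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Procurement Design:\\ One Random Bid per Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
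\maketitle

\begin{abstract}
A buyer who cannot verify quality may gain by forbidding certain bids. \citet{zhang} shows that such bid-restricted auctions are buyer-optimal when one unit is bought from identical sellers and the virtual surplus is piecewise monotone. We show that they are optimal for asymmetric sellers with arbitrary independent cost distributions, arbitrary integrable valuations, any matroid constraint on the set of suppliers, and \(m\) ex-ante side constraints, provided that up to \(m\) bids are made available at random. The bound \(m\) is sharp, and neither independence nor the matroid assumption can be dropped. In particular, one random bid suffices to handle the buyer's participation constraint. Contrary to Zhang's conclusion for that problem, a random reserve price does not: it may obtain an arbitrarily small share of the optimum.
\end{abstract}

\section{Introduction}\label{s:intro}
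When a supplier's cost is tied to the quality of her product, a low bid is bad news. A buyer who will learn the quality only after the contract has been performed may therefore want to limit price competition. \citet{zhang} shows how to do so. In a \emph{bid-restricted auction} (BRA), sellers choose from a prescribed set of bids and the lowest bid wins. Sellers whose costs fall in the same gap of that set submit the same bid, so they do not compete on price.

Zhang's Theorem 1 states that a BRA maximizes the buyer's payoff when she buys one unit, the sellers are identical, costs have a positive continuous density, her valuation is continuous, and her virtual surplus has finitely many monotone pieces. For a weighted average of the buyer's payoff and the social surplus, maximized subject to the buyer's participation, Zhang concludes that it is enough to add a random reserve price. Asymmetric sellers and further constraints, such as spending limits, are left open.

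This paper asks how far the optimality of BRAs extends, and how much randomization constraints require. Call a bid \emph{optional} if each seller who is eligible for it may use it only with a given probability. Our main result, Theorem~\ref{t:main}, is that \emph{under \(m\) ex-ante constraints, a BRA with at most \(m\) optional bids is optimal}. The constraints may include the buyer's participation, limits on expected spending, and quotas for groups of sellers. Cost distributions are independent but otherwise arbitrary, valuations need only be integrable, and the buyer may buy several units subject to a matroid constraint. Sellers may differ, in which case their bids are compared through scores. The auction has an equilibrium in dominant strategies for every realization of the random draws. The bound does not grow with the number of sellers, and Proposition~\ref{p:sharp} shows that it is sharp for every \(m\).

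The location of the optional bid matters. A random reserve price moves between admitting and excluding the most expensive sellers. An optional bid inside a gap moves between pooling and separating two groups of admitted sellers. The second instrument cannot be replaced by the first. Proposition~\ref{p:reserve} gives problems that satisfy all of Zhang's assumptions and in which every BRA with a random reserve price obtains an arbitrarily small share of the optimum. Corollary~\ref{c:one} gives the corrected statement, with no regularity assumption: it is optimal to toss a coin between two BRAs whose bid sets differ in at most one bid.

The proof works with reduced forms. We take an extreme optimal reduced form and a maximal chain of feasibility constraints that bind at it. The chain defines the ordinary bids. A perturbation argument shows that at most \(m\) degrees of freedom remain in the gaps of the chain. An inductive construction then implements each degree of freedom with one optional bid. No Lagrange multiplier is used, so no constraint qualification is needed.

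The model is due to \citet{mv95}. \citet{lpv} show that an auction with a floor price is optimal when the virtual surplus is single-peaked, and \citet{zhang} extends this to several bid intervals. Without side constraints, the optimal allocation comes from the ironing of \citet{myerson}; see \citet{br} for its formulation through posted prices and \citet{ms} for general distributions. Our Theorem~\ref{t:buyer}, which removes the regularity assumptions from Zhang's Theorem 1, applies those ideas. The main contribution concerns side constraints. With a single seller, their connection to random prices goes back to \citet{samuelson}.

The feasibility inequalities we use are those of \citet{border} and \citet{ckm}. \citet{kms} describe the extreme symmetric reduced forms, and \citet{nikzad} and \citet{cs} add linear constraints to the underlying majorization problem. For identical sellers our dimension count is of the same kind, and the general principle is that of \citet{dubins}. For asymmetric bidders with finitely many types, \citet{cdw} and \citet{alaei} implement reduced forms by lotteries over priority rules. \citet{aks} show that, with one unit, continuous types and no side constraints, the extreme reduced forms are those of score allocations. Together with Dubins's theorem, such results give a lottery over \(m+1\) auctions, but they do not say how those auctions differ.

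The closest precedent for localized randomization is \citet{yy}. For two agents, a binary decision and one linear constraint, they show that randomization can be confined to a single rectangle of types. Theorem~\ref{t:main} localizes it in auctions with any number of sellers and constraints. Our inductive construction borrows the idea of rate splitting from information theory \citep{ru}, where splitting users turns a point of a polymatroid into a vertex. Here the splitting must also preserve incentive compatibility.

Section~\ref{s:model} presents the model and its reduced form. Section~\ref{s:buyer} defines BRAs and treats identical sellers without side constraints. Section~\ref{s:general} contains the main results, and Section~\ref{s:conclusion} offers closing remarks. Proofs are in the appendices.

\section{The procurement problem}\label{s:model}
There are one buyer and \(n\) sellers, all risk neutral. Each seller can supply one unit. Seller \(i\) privately observes its quality \(q_i\in[0,1]\), which is also her cost. The sellers are divided into \textbf{classes} \(k=1,\ldots,K\). Class \(k\) has \(n_k\) members, and \(k(i)\) is the class of seller \(i\). Thus \(K=1\) means that sellers are identical, while \(K=n\) imposes no symmetry. Qualities are independent, and \(q_i\) has an arbitrary distribution function \(F_{k(i)}\). The buyer values a unit of quality \(q\) from class \(k\) at \(v_k(q)\), where \(v_k\) is \(F_k\)-integrable. Values add across units. Throughout, ``increasing'' and ``decreasing'' are meant weakly.

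A set of sellers is \textbf{feasible} if its members can be hired together. We assume that the feasible sets are the independent sets of a matroid that is invariant under permutations within each class. Its rank function \(\rho(A)\) is the largest number of sellers in \(A\) who can be hired together. Buying one unit corresponds to \(\rho(A)=\min\{|A|,1\}\). Buying several units, with or without caps for each class, is also covered.

A direct mechanism specifies hiring probabilities \(p_i(\bq)\), generated by a lottery over feasible sets, and integrable transfers \(t_i(\bq)\). Let \(P_i(q_i)\) and \(T_i(q_i)\) be their expectations over the other sellers' qualities. The mechanism is \textbf{admissible} if it is incentive-compatible and individually rational for the sellers: for each \(i\) there is a set \(\Theta_i\) of probability one such that
\[
T_i(q)-qP_i(q)\ge\max\{0,\ T_i(q')-qP_i(q')\}\qquad\text{for all }q,q'\in\Theta_i .
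\]
An admissible mechanism need not treat the members of a class alike.

A \textbf{criterion} is a functional
\[
\Lambda(p,t)=\sum_{i=1}^n\E\big[w_{k(i)}(q_i)\,p_i(\bq)-\beta_{k(i)}\,t_i(\bq)\big],
\]
where each \(w_k\) is \(F_k\)-integrable and each \(\beta_k\ge0\). The buyer's expected payoff \(\pi_b\) is the criterion with \(w_k=v_k\) and \(\beta_k=1\). The \textbf{weighted objective}, which puts weight \(\gamma\in[0,1]\) on \(\pi_b\) and \(1-\gamma\) on the social surplus, has \(w_k(q)=v_k(q)-(1-\gamma)q\) and \(\beta_k=\gamma\). Given criteria \(\Lambda_0,\ldots,\Lambda_m\) and numbers \(r_1,\ldots,r_m\), the problem is
\begin{equation}\label{problem}
\max_{(p,t)\text{ admissible}}\ \Lambda_0(p,t)\qquad\text{subject to}\qquad \Lambda_j(p,t)\ge r_j,\quad j=1,\ldots,m. \tag{P}
\end{equation}
A cap on expected spending, a floor on expected quality, and a floor or cap on the expected number of contracts won by a class are all constraints of this form. \citet{zhang} studies one unit, \(K=1\), the weighted objective, and the single constraint \(\pi_b\ge0\).

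\subsection{Transforming the problem: Reduced forms without densities}
Let \(Q_k(s)\coloneqq\min\{q\in[0,1]:F_k(q)\ge s\}\). This function is increasing and left-continuous, and \(Q_k(s)\le q\) if and only if \(s\le F_k(q)\). We write \(q_i=Q_{k(i)}(u_i)\), where the \textbf{quantiles} \(u_i\) are independent and uniform on \([0,1]\). An atom \(q\) of \(F_k\) corresponds to the \textbf{atom interval} \((F_k(q-),F_k(q))\). Let \(S_k\) be the complement in \([0,1]\) of the atom intervals, and let \(S\coloneqq\prod_kS_k\). Each \(S_k\) is compact and contains \(0\) and \(1\).

The \textbf{reduced form} of a mechanism is \(Y=(Y_1,\ldots,Y_K)\), where
\[
Y_k(s)\coloneqq\sum_{i:\,k(i)=k}\int_0^sP_i(Q_k(u))\dd u
\]
is the expected number of units bought from class-\(k\) sellers with quantile at most \(s\). For \(\bs\in[0,1]^K\), define
\[
H(\bs)\coloneqq\E\,\rho\big(\{i:u_i\le s_{k(i)}\}\big),\qquad
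\Delta_Y(\bs)\coloneqq H(\bs)-\sum_kY_k(s_k).
\]
With one unit, \(H(\bs)=1-\prod_k(1-s_k)^{n_k}\). We call \(\Delta_Y\) the \textbf{slack}, and we call a point \textbf{tight} if its slack is zero.

Let \(\Y\) be the set of all \(Y\) such that \(\Delta_Y\ge0\) and each \(Y_k\) is continuous, increasing, concave, affine on every atom interval, and zero at zero. For \(Y\in\Y\) there are unique finite measures \(\mu_k\) on \((0,1]\), concentrated on \(S_k\), such that
\[
Y_k(s)=\int\min\{s,x\}\dd\mu_k(x);
\]
namely, \(\mu_k([u,1])\) is the left derivative of \(Y_k\) at \(u\). For a criterion \(\Lambda\), put
\begin{equation}\label{e:R}
R_k(s)\coloneqq\int_0^sw_k(Q_k(u))\dd u-\beta_k\,s\,Q_k(s),\qquad
\Lambda(Y)\coloneqq\sum_k\int R_k\dd\mu_k .
\end{equation}
Here \(R_k(s)\) is the value of offering one seller the price \(Q_k(s)\), which she accepts when her quantile is at most \(s\).

\begin{lemma}\label{l:reduced}
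\begin{itemize}
\item[(1)] The reduced form \(Y\) of an admissible mechanism lies in \(\Y\). For every criterion, \(\Lambda(p,t)\le\Lambda(Y)\), with equality if every \(\beta_k\) is zero.
\item[(2)] The set \(\Y\) is convex and compact in the uniform norm, and every criterion is affine and upper semicontinuous on it.
\end{itemize}
\end{lemma}

To solve \eqref{problem}, it is therefore enough to solve the corresponding problem on \(\Y\) and to implement the solution with equality in part (1).

\section{Buyer-optimal procurement mechanisms}\label{s:buyer}
With identical sellers and no side constraints, the optimal bid set has an explicit description. We give it first, dropping the class subscript when \(K=1\). The analysis applies to \(\pi_b\) and equally to any other criterion \(\Lambda\).

\subsection{Buyer-optimal interim allocation}
Let \(K=1\), let \(R\) be as in \eqref{e:R}, and let \(\overline R\) be the smallest \emph{increasing} concave function above \(R\). Write \(\overline R(s)=\int\min\{s,x\}\dd\nu(x)\) for a measure \(\nu\) on \((0,1]\), and define the contact set
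\[
B^*\coloneqq\{s\in S:R(s)=\overline R(s)\}.
\]

\begin{proposition}\label{p:dual}
The set \(B^*\) is closed and contains \(0\) and \(\supp\nu\). Every \(Y\in\Y\) satisfies \(\Lambda(Y)\le\int H\dd\nu\). Equality holds if and only if \(\mu\) is concentrated on \(B^*\) and \(Y=H\) on \(\supp\nu\).
\end{proposition}

\subsection{Implementation: Closed bid sets and optional bids}
We define the auction for any \(K\), since Section~\ref{s:general} needs this generality. A bid has a score, which determines its rank, and a price. We record the price as a quantile, which tells indifferent sellers what to do when there are atoms.

\begin{definition}\label{d:bra}
A \textbf{bid-restricted auction (BRA)} gives each class \(k\) a set of bids, indexed by a compact set \(M_k\subset\mathbb R\) of \textbf{scores}, and a continuous increasing map \(c_k:M_k\to S_k\). The bid with score \(z\) has \textbf{cutoff} \(c_k(z)\) and \textbf{price} \(Q_k(c_k(z))\). Finitely many isolated points of \(M_k\) may be declared \textbf{optional}, each with its own probability in \((0,1)\). The other bids are \textbf{sure}. The rules are as follows.
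\begin{itemize}
\item Sure bids are open to all members of the class. Each optional bid is open to each member with its probability. A tie-breaking order of the sellers is drawn uniformly. These draws are independent of each other and of the qualities.
\item Each seller submits one of her open bids or abstains.
\item Bidders are examined in increasing order of score, with ties resolved by the drawn order. A bidder wins if she can feasibly be added to the previous winners.
\item A winner is paid the supremum of the prices of her open bids with which she would have won. No other payments are made.
\end{itemize}
The number of optional bids of the BRA is the total over all classes.
\end{definition}

If \(K=1\) and distinct bids have distinct cutoffs, we identify each bid with its cutoff. If, in addition, \(F\) is atomless with full support, we may identify it with its price. A BRA for one unit is then a closed set of permitted prices, of which the lowest one submitted wins.

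When this set is a finite union of intervals and no bid is optional, we recover the auction of \citet{zhang}. To see this, suppose that the winner bids below a gap \((b,b')\) and that \(j\) rivals tie for second place at \(b'\). She is paid \(b'\) if she precedes all of them in the tie-breaking order, and \(b\) otherwise. The average, \((b'+jb)/(j+1)\), is Zhang's reduced payment. In the other cases she is paid the second-lowest bid, or the highest permitted price if nobody else bids.

A class-\(k\) seller with quality \(q\) bids \textbf{sincerely} if she submits the open bid of lowest score among those with cutoff at least \(F_k(q)\), and abstains if there is none. For an atomless distribution with full support, she simply rounds her cost up to the next open price. We always evaluate a BRA under sincere bidding.

\begin{lemma}\label{l:bra}
Consider a BRA with reduced form \(Y\).
\begin{itemize}
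\item[(1)] For almost every quality, sincere bidding is optimal and gives a non-negative payoff, whatever the draws and the rivals' bids. If \(F_k\) is strictly increasing, this holds for every quality in class \(k\).
\item[(2)] Every criterion \(\Lambda\) takes the value \(\Lambda(Y)\).
\item[(3)] If \(K=1\), then \(\mu\) is concentrated on the set of cutoffs, and the cutoff of every sure bid is tight.
\end{itemize}
\end{lemma}

\begin{theorem}\label{t:buyer}
Let \(K=1\). For every distribution \(F\) and every criterion, the BRA with sure bids \(B^*\) and no optional bids is optimal among admissible mechanisms.
\end{theorem}

Under Zhang's assumptions and for \(\Lambda=\pi_b\), the function \(R\) is the integral over quantiles of the virtual surplus \(v-q-F/f\), and the gaps of \(B^*\) are its ironing intervals below the reserve price. Theorem~\ref{t:buyer} needs no density, no continuity of \(v\), and no bound on the number of gaps.

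\section{The general problem}\label{s:general}
A binding constraint can require randomization at a bid other than the highest one, as the following example shows.

\begin{example}\label{ex}
Two identical sellers compete for one unit. Quality is \(0\) with probability \(3/4\) and \(1\) otherwise, and \(v(0)=1/4\), \(v(1)=2\). We maximize the social surplus subject to \(\pi_b\ge0\).

Let \(x\) and \(y\) be the probabilities of buying high and low quality. Then \(P_1(1)+P_2(1)=4x\). Since a low-quality seller can imitate a high-quality one, expected spending is at least \(4x\). Hence \(0\le\pi_b\le y/4-2x\). Together with \(x+y\le1\), this gives \(x\le1/9\), and the surplus \(y/4+x\) is at most \(1/3\).

Permitting only the price \(1\) gives \(x=1/4\), so the buyer makes a loss. A random reserve price only scales that loss. Permitting both \(0\) and \(1\) gives \(x\le1/16\) under any reserve price, so the surplus is at most \(19/64<1/3\). Now let the price \(1\) be sure, and let the price \(0\) be optional with probability \(20/27\). A seller bids \(1\) with probability \(4/9\), so \(P_i(1)=2/9\). Thus \(x=1/9\), \(y=8/9\) and \(\pi_b=0\), and the bound \(1/3\) is attained. \hfill\(\lozenge\)
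\end{example}

One such bid for each constraint is always enough.

\begin{theorem}\label{t:main}
If some admissible mechanism satisfies the \(m\) constraints of \eqref{problem}, then \eqref{problem} is solved by a BRA with at most \(m\) optional bids. If \(K=1\), the BRA can be chosen so that distinct bids have distinct cutoffs.
\end{theorem}

In particular, given any \(m+1\) criteria, every admissible mechanism is weakly dominated on all of them at once by such a BRA. With one unit, the theorem also covers a hard cap \(\bar t\) on spending when no seller may ever make a loss. Such a cap rules out hiring a seller whose cost exceeds \(\bar t\), which is a constraint of our form. Conversely, a BRA that meets this constraint almost surely pays at most \(\bar t\).\footnote{The constraint forces \(\mu_k\) to vanish above \(F_k(\bar t)\). By the proof of Lemma~\ref{l:bra}, the critical cutoff that determines a winner's payment is then almost surely at most \(F_k(\bar t)\).}

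For the problem studied by \citet{zhang}, the randomization can be public and can precede the auction.

\begin{corollary}\label{c:one}
Let \(K=1\). For every \(F\), every integrable \(v\) and every \(\gamma\in[0,1]\), the weighted objective is maximized subject to \(\pi_b\ge0\) by a BRA with at most one optional bid. It is also maximized by a lottery between two BRAs without optional bids whose bid sets differ in at most one bid.
\end{corollary}

The exceptional bid cannot be required to be the highest one, even under regularity conditions and even approximately. For one unit and identical sellers, a \textbf{random-reserve auction} is an admissible mechanism with the following allocation rule. Each seller rounds her cost up to a fixed closed set of prices, and abstains if she cannot. Bids above an independently drawn reserve price are discarded. The lowest remaining bid wins, with uniform tie-breaking. The transfers and the distribution of the reserve price are unrestricted. Zhang's augmented BRAs have allocation rules of this form.

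\begin{proposition}\label{p:reserve}
Fix \(n\ge2\), \(\gamma\in[0,1)\) and \(\varepsilon>0\). There are a positive decreasing density \(f\) and a valuation \(v\) with \(v(q)-q\) non-negative and increasing, both continuous and piecewise linear, with the following property. In the one-unit problem of maximizing the weighted objective subject to \(\pi_b\ge0\), every random-reserve auction that satisfies the constraint attains less than \(\varepsilon\) times the optimal value.
\end{proposition}

In these problems every linear combination of \(v-q\) and \(F/f\) is piecewise rational, and hence piecewise monotone. They therefore satisfy the regularity conditions under which \citet[Section 4 and Theorem 3]{zhang} concludes that an augmented BRA is optimal. The discrepancy arises in Step 3 of the proof of Zhang's Proposition 3. That proposition gives a sufficient condition for optimality. Step 3 argues that the condition can always be met, because any remaining slack can be removed on an interval where the ironed Lagrangian virtual surplus is zero. However, the Lagrangian curve can also touch its concave hull at three points of a segment with \emph{positive} slope. By Proposition~\ref{p:dual}, the Lagrangian is then indifferent to permitting the middle bid, and the constraint may bind only when that bid is permitted at random. Zhang's Theorem 1 is not affected.

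Our last result shows that Theorem~\ref{t:main} cannot be improved in three respects.

\begin{proposition}\label{p:sharp}
\begin{itemize}
\item[(1)] Let \(n\ge2\) identical sellers with uniform costs compete for one unit. Take any BRA with a closed set \(B\ni0\) of sure prices and a set \(D\) of \(m\) further, optional prices. There are a bounded valuation and \(m\) constraints under which this BRA maximizes \(\pi_b\), all optimal mechanisms share its reduced form, and no BRA with fewer than \(m\) optional bids is optimal.
\item[(2)] Suppose that the feasible sets form a nonempty family that is closed under taking subsets but is not a matroid. Then there are independent costs and valuations, with \(K=n\), for which no BRA maximizes the social surplus.
\item[(3)] If qualities may be correlated, there is a one-unit problem with two identical sellers in which no BRA maximizes \(\pi_b\).
\end{itemize}
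\end{proposition}

By part (1), every closed bid set and every placement of the optional bids is needed in some problem.

\section{Conclusion}\label{s:conclusion}
Restricting bids is an optimal response to unverifiable quality without symmetry or regularity assumptions, and each ex-ante constraint adds at most one optional bid. That bid may have to split a pool of sellers, which a random reserve price cannot do.

For identical sellers without side constraints, the bid set is explicit. In general, we construct the auction from an extreme solution of a linear program on \(\Y\), and we do not give a formula for that solution. Constraints that must hold at every realization, such as a hard budget for several units, remain outside our analysis.

\appendix

\section{Results on reduced forms}\label{a:reduced}
\subsection{Properties of the slack}
Include each seller \(i\) in a random set independently with probability \(x_i\). The expected rank of this set is a multilinear polynomial in \(x_1,\ldots,x_n\). Its first derivatives lie in \([0,1]\), and its mixed second derivatives are non-positive because \(\rho\) is submodular. Setting \(x_i=s_{k(i)}\) shows that \(H\) is a polynomial with
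\[
H(\boldsymbol 0)=0,\qquad 0\le\partial_kH\le n_k,\qquad \partial_k\partial_lH\le0\quad\text{for all }k,l,\text{ including }k=l.
\]
Vectors are ordered coordinatewise, and \([\ba,\bb]\coloneqq\prod_k[a_k,b_k]\). For any continuous functions \(Z=(Z_1,\ldots,Z_K)\), we have the following.
\begin{itemize}
\item[(H1)] \(\Delta_Z(\bs)+\Delta_Z(\bs')\ge\Delta_Z(\bs\wedge\bs')+\Delta_Z(\bs\vee\bs')\). Indeed, \(H\) is submodular and the remaining terms are separable.
\item[(H2)] Let \(E_k\subseteq[a_k,b_k]\) be closed and contain \(a_k\) and \(b_k\). If each \(Z_k\) is affine on each component of \([a_k,b_k]\setminus E_k\), then the minimum of \(\Delta_Z\) over \([\ba,\bb]\) is attained on \(\prod_kE_k\). Indeed, \(\Delta_Z\) is concave in \(s_k\) on each such component, so the coordinates can be moved to endpoints one at a time.
\item[(H3)] If \(\Delta_Z\ge0\) on \([0,1]^K\) and \(\Delta_Z(\bs)=0\), then \(Z_k'(s_k-)\ge\partial_kH(\bs)\) and \(Z_k'(s_k+)\le\partial_kH(\bs)\), whenever the one-sided derivative in question exists. These are the first-order conditions at a minimum.
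\end{itemize}

\subsection{Proof of Lemma~\ref{l:reduced}}
(1) Fix a seller \(i\) and omit her class subscript. Adding two incentive constraints shows that \(P_i\) is decreasing on \(\Theta_i\). Hence there is a measure \(\mu^i\) on \((0,1]\) with \(P_i(Q(u))=\mu^i([u,1])\) for almost every \(u\). It follows that \(Y_k\) is increasing and concave, and that \(\mu_k\) is the sum of the \(\mu^i\) over class \(k\). Since \(Q\) is constant on atom intervals, \(Y_k\) is affine on them. With \(A=\{i:u_i\le s_{k(i)}\}\),
\[
\sum_kY_k(s_k)=\E\sum_{i\in A}p_i(\bq)\le\E\,\rho(A)=H(\bs).
\]
So \(Y\in\Y\). By Fubini's theorem, \(\E[w(q_i)p_i]=\int\!\int_0^sw(Q(u))\dd u\dd\mu^i(s)\). It remains to prove
\begin{equation}\label{e:pay}
\E\,t_i\ge\int sQ(s)\dd\mu^i(s).
\end{equation}

Let \(U(z)\coloneqq\max\{0,\sup_{q\in\Theta_i}(T_i(q)-zP_i(q))\}\). This function is convex, decreasing and \(1\)-Lipschitz. At \(q\in\Theta_i\) it equals \(T_i(q)-qP_i(q)\) and has subgradient \(-P_i(q)\). Wherever \(U\) is differentiable, we thus have \(-U'(z)\ge P_i(q)\) for all \(q\in\Theta_i\) with \(q>z\). Since \(Q(u)>z\) exactly when \(u>F(z)\),
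\[
-U'(z)\ge\mu^i\big((F(z),1]\big)=\mu^i\{s:Q(s)>z\}.
\]
Integrating from \(q\) to \(1\) and using \(U(1)\ge0\) gives \(U(q)\ge\int(Q(s)-q)^+\dd\mu^i(s)\). Therefore, for almost every \(u\),
\[
T_i(Q(u))=Q(u)\,\mu^i([u,1])+U(Q(u))\ge\int_{[u,1]}Q(s)\dd\mu^i(s).
\]
Integrating over \(u\) proves \eqref{e:pay}.

(2) The conditions defining \(\Y\) are preserved by convex combinations and uniform limits. They imply \(Y_k(s)\le n_ks\), so \(Y_k\) is \(n_k\)-Lipschitz and \(\Y\) is compact. Criteria are affine because \(\mu_k\) depends linearly on \(Y_k\).

Add an atom at \(0\) to \(\mu_k\) so that its total mass is \(n_k\). This does not change \(\int R_k\dd\mu_k\), because \(R_k(0)=0\). Uniform convergence of concave functions implies convergence of their derivatives almost everywhere, and hence weak convergence of these measures. The function \(sQ_k(s)\) is increasing and left-continuous, and \(\beta_k\ge0\), so \(R_k\) is bounded and upper semicontinuous. Upper semicontinuity of \(\Lambda\) follows from the portmanteau theorem. \qed

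\section{Proofs for Section~\ref{s:buyer}}
\subsection{Proof of Proposition~\ref{p:dual}}
The function \(R\) is bounded and continuous at \(0\), with \(R(0)=0\). For every \(\varepsilon>0\), it therefore lies below \(\varepsilon+As\) for some \(A>0\). Hence \(\overline R\) is continuous and \(\overline R(0)=0\), and \(\nu\) is obtained by letting \(\nu([u,1])\) be the left derivative of \(\overline R\) at \(u\). Since \(\overline R-R\) is non-negative and lower semicontinuous, \(B^*\) is closed. It contains \(0\).

Let \(s\notin B^*\). Suppose first that \(R(s)<\overline R(s)\). Then \(\sup R<\inf\overline R\) on a small neighborhood of \(s\). If \(s<1\), replacing \(\overline R\) by its chord there gives another increasing concave majorant, so \(\overline R\) is affine near \(s\). If \(s=1\), the majorant \(\min\{\overline R,\overline R(1-\varepsilon)\}\) shows that \(\overline R\) is constant near \(1\). Suppose instead that \(R(s)=\overline R(s)\), so that \(s\) lies in an atom interval. There \(R\) is affine, so \(\overline R-R\) is concave, non-negative and zero at an interior point. It therefore vanishes on the interval, and \(\overline R\) is again affine near \(s\). In every case \(s\notin\supp\nu\).

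Finally, Tonelli's theorem gives
\[
\Lambda(Y)=\int R\dd\mu\le\int\overline R\dd\mu=\int Y\dd\nu\le\int H\dd\nu\le n\overline R(1)<\infty .
\]
The first two inequalities are equalities exactly under the stated conditions. \qed

\subsection{Proof of Lemma~\ref{l:bra}}
We use two standard properties of the greedy rule in a matroid. A bidder wins exactly when she raises the rank of the set of bidders examined before her, so lowering her score cannot turn a win into a loss. Also, any initial segment \(A\) of the ranking contains exactly \(\rho(A)\) winners.

Fix seller \(i\), the draws, and the rivals' bids, and omit her class subscript. Let her \textbf{critical cutoff} \(c^*\) be the supremum of the cutoffs of her winning open bids. If there is no such bid, set \(c^*=0\); every action then gives her zero. Since \(Q\) is left-continuous, she is paid \(Q(c^*)\) whenever she wins.

Suppose that \(Q(F(q))=q\). This holds almost surely, and for all \(q\) if \(F\) is strictly increasing. If \(F(q)<c^*\), the sincere bid wins and \(Q(c^*)\ge q\). If \(F(q)>c^*\), she does not win and \(Q(c^*)\le q\). If \(F(q)=c^*\), every action gives her zero. This proves (1).

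Unless \(u\) is the left endpoint of an atom interval, \(F(Q(u))\le c\) is equivalent to \(u\le c\) for every \(c\in S_{k(i)}\). Almost surely, then, \emph{a sincere seller submits her lowest-score open bid with cutoff at least \(u_i\)}. She wins if \(u_i<c^*\) and does not win if \(u_i>c^*\), and \(c^*\) is independent of \(u_i\). Thus \(\mu^i\) is the law of \(c^*\) restricted to \((0,1]\), and \(\E\,t_i=\E[c^*Q(c^*)]\). So \eqref{e:pay} is an equality, which proves (2).

Let \(K=1\). The set of cutoffs is compact, so it contains every positive value of \(c^*\). If \(s\) is the cutoff of a sure bid, the sellers with quantile at most \(s\) all bid and form an initial segment of the ranking. Hence \(Y(s)=H(s)\), which proves (3). \qed

\subsection{Proof of Theorem~\ref{t:buyer}}
By Lemma~\ref{l:bra}, this BRA is admissible, its measure \(\mu\) is concentrated on \(B^*\), and \(Y=H\) on \(B^*\). By Lemma~\ref{l:bra}(2) and Proposition~\ref{p:dual}, it attains \(\int H\dd\nu\). By Lemma~\ref{l:reduced}, no admissible mechanism does better. \qed

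\section{Formal analysis for Section~\ref{s:general}}
\subsection{Optimal interim allocation}\label{a:structure}
Assume that \eqref{problem} is feasible. By Lemma~\ref{l:reduced}, the maximizers of \(\Lambda_0\) on \(\{Y\in\Y:\Lambda_j(Y)\ge r_j,\ j=1,\ldots,m\}\) form a nonempty compact convex set. By the Krein--Milman theorem, this set has an extreme point. Fix one, call it \(Y\), and let
\[
V\coloneqq\{\xi:\ Y\pm\varepsilon\xi\in\Y\text{ for some }\varepsilon>0\}.
\]
Since \(\Y\) is convex, \(V\) is a vector space. Formula \eqref{e:R} extends each criterion linearly to it. We have
\begin{equation}\label{e:dim}
\dim V\le m.
\end{equation}
Otherwise some nonzero \(\xi\in V\) has \(\Lambda_1(\xi)=\cdots=\Lambda_m(\xi)=0\). Both \(Y\pm\varepsilon\xi\) then satisfy the constraints, so optimality gives \(\Lambda_0(\xi)=0\). Both are thus maximizers, contradicting extremality.

Let \(C\) be a maximal totally ordered subset of \(\{\bs\in S:\Delta_Y(\bs)=0\}\). It contains \(\boldsymbol 0\). It is compact, because the closure of a chain is a chain. An \textbf{inner gap} is a box \([\ba,\bb]\) whose corners are distinct consecutive points of \(C\). The \textbf{final gap} is the box with \(\ba=\max C\) and \(\bb=(1,\ldots,1)\). We record two facts.
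\begin{itemize}
\item[(G1)] The only tight points of \(S\) in an inner gap are \(\ba\) and \(\bb\), and the only one in the final gap is \(\ba\). Indeed, such a point is comparable with all of \(C\), and so belongs to \(C\).
\item[(G2)] Let \(C_k\coloneqq\{s_k:\bs\in C\}\). The intervals \((a_k,b_k)\) of different gaps are disjoint, and they cover \([0,1)\setminus C_k\). For the covering, given \(u\notin C_k\), take the largest point of \(C\) with \(s_k<u\) and the smallest with \(s_k>u\). If the latter does not exist, use the final gap.
\end{itemize}

The next lemma shows that a perturbation within one gap need only be checked there.

\begin{lemma}\label{l:glue}
Let \([\ba,\bb]\) be a gap. For each \(k\), let \(Z_k\) be Lipschitz, with \(Z_k(0)=0\) and \(Z_k'=Y_k'\) almost everywhere outside \([a_k,b_k]\). Suppose that \(Z_k\) is concave on \([a_k,b_k]\) and affine on the atom intervals there, and that \(\Delta_Z\ge0\) on \([\ba,\bb]\). If the gap is inner, suppose that \(\Delta_Z(\bb)=0\). If it is final, suppose that each \(Z_k\) is increasing. Then \(Z\in\Y\).
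\end{lemma}

\begin{proof}
We have \(\Delta_Z=\Delta_Y\) at all points below \(\ba\). By (H1), for every \(\bs\),
\[
\Delta_Z(\bs)=\Delta_Z(\bs)+\Delta_Z(\ba)\ge\Delta_Y(\bs\wedge\ba)+\Delta_Z(\bs\vee\ba)\ge\Delta_Z(\bs\vee\ba).
\]
For the final gap, \(\bs\vee\ba\) lies in the gap, so \(\Delta_Z(\bs)\ge0\). For an inner gap, \(\Delta_Z=\Delta_Y\) also at all points above \(\bb\), because both vanish at \(\bb\) and have the same increments there. Hence
\[
\Delta_Z(\bs\vee\ba)=\Delta_Z(\bs\vee\ba)+\Delta_Z(\bb)\ge\Delta_Z\big((\bs\vee\ba)\wedge\bb\big)+\Delta_Y(\bs\vee\bb)\ge0 .
\]
So \(\Delta_Z\ge0\) everywhere.

The function \(Z_k\) is concave on each of \([0,a_k]\), \([a_k,b_k]\) and \([b_k,1]\). Every junction in \((0,1)\) is a coordinate of a tight point, so by (H3) the slope does not rise there. Thus \(Z_k\) is concave. For an inner gap, \(Z_k'(1-)\ge0\) is inherited from \(Y_k\) if \(b_k<1\), and follows from (H3) if \(b_k=1\). So \(Z_k\) is increasing. Finally, no atom interval contains \(a_k\) or \(b_k\), so \(Z_k\) is affine on every atom interval.
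\end{proof}

\begin{lemma}\label{l:finite}
In every gap, each \(Y_k\) is piecewise linear on \([a_k,b_k]\), with finitely many pieces.
\end{lemma}

\begin{proof}
Otherwise \(\supp\mu_k\) has infinitely many points in \((a_k,b_k)\). Choose \(m+3\) disjoint intervals of positive \(\mu_k\)-measure inside a compact interval \(J\subset(a_k,b_k)\). Consider the functions \(\psi\) that are constant on each of these intervals, vanish elsewhere, and satisfy \(\int\psi\dd\mu_k=\int x\psi(x)\dd\mu_k(x)=0\). For each, define
\[
\xi_k(s)\coloneqq\int\min\{s,x\}\,\psi(x)\dd\mu_k(x),\qquad \xi_l\coloneqq0\quad(l\ne k).
\]
These \(\xi\) form a space of dimension at least \(m+1\). The two conditions on \(\psi\) make \(\xi_k\) vanish outside \(J\).

For small \(\varepsilon\), the measures \((1\pm\varepsilon\psi)\mu_k\) are non-negative. Hence \(Y_k\pm\varepsilon\xi_k\) is increasing, concave and affine on atom intervals. By (G1), \(\Delta_Y\) is bounded away from zero on the compact set \(\{\bs\in S\cap[\ba,\bb]:s_k\in J\}\). So for small \(\varepsilon\) the slack of \(Y\pm\varepsilon\xi\) is non-negative on \(S\cap[\ba,\bb]\), and by (H2) on all of \([\ba,\bb]\). The slack at \(\bb\) is unchanged. Lemma~\ref{l:glue} gives \(\xi\in V\), contradicting \eqref{e:dim}.
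\end{proof}

A \textbf{block} of a gap is a class \(k\) together with a maximal nondegenerate subinterval of \([a_k,b_k]\) on which \(Y_k\) is affine. The \textbf{degree} of an inner gap is its number of blocks minus one. The degree of the final gap is its number of blocks with positive slope.

\begin{lemma}\label{l:count}
The degrees of all gaps sum to at most \(m\).
\end{lemma}

\begin{proof}
In an inner gap, perturb the slopes of the blocks subject to the single condition that \(\sum_kY_k(b_k)\) is unchanged. In the final gap, perturb the positive slopes freely. In both cases keep all other slopes fixed. The perturbations form a space whose dimension is the degree of the gap.

Slopes fall strictly from one block of a class to the next. Small perturbations of either sign therefore preserve concavity on \([a_k,b_k]\), and in the final gap they preserve monotonicity. Block endpoints lie in \(S_k\), so the perturbed functions remain affine on atom intervals.

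Consider the finitely many points whose \(k\)th coordinate is, for every \(k\), either \(a_k\) or an endpoint of a class-\(k\) block. By (G1), all of them have positive slack, except \(\ba\) and, in an inner gap, \(\bb\). At those exceptions the slack stays zero. By (H2), small perturbations keep the slack non-negative on the gap. By Lemma~\ref{l:glue}, the space lies in \(V\).

By (G2), perturbations from different gaps have derivatives that are nonzero on disjoint sets, up to null sets. The sum of these spaces is therefore direct, and \eqref{e:dim} gives the result.
\end{proof}

\subsection{Implementation: One optional bid per degree}\label{a:list}
We now implement the allocation within a gap. This step is finite and does not involve the distributions \(F_k\).

A \textbf{local problem} consists of a box \([\ba,\bb]\subseteq[0,1]^K\) and increasing, concave, piecewise linear functions \(y_k\) on \([a_k,b_k]\), with \(y_k(a_k)=0\), whose slack
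\[
H(\bs)-H(\ba)-\sum_ky_k(s_k)
\]
is non-negative on the box. Blocks are defined as above. A \textbf{grid point} is a point whose \(k\)th coordinate is, for every \(k\), either \(a_k\) or an endpoint of a class-\(k\) block. By (H2), the slack need only be checked at grid points. The problem is \textbf{closed} if it has at least one block and \(\bb\) is tight. A problem with \(N\) blocks has degree \(N-1\) if it is closed, and degree \(N\) otherwise.

A \textbf{list} is a finite sequence of entries \((k,c,\theta)\). Here \(k\) is a class, the cutoff \(c\) is the right endpoint of a class-\(k\) block, and \(\theta\in(0,1]\). Within each class, cutoffs must be increasing along the list. An entry is sure if \(\theta=1\) and optional otherwise.

A list defines an experiment for each class \(k\). Draw a uniform quantile \(u\), and open each entry independently with its probability. If \(u>a_k\), let \(u\) take the first open class-\(k\) entry with cutoff at least \(u\), if there is one. Let \(x_k^\ell\) be \(a_k\) plus the probability that one of the first \(\ell\) entries is taken. If entry \(\ell\) belongs to class \(k\), its \textbf{rate} is
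\begin{equation}\label{e:rate}
\frac{H(\bx^\ell)-H(\bx^{\ell-1})}{x_k^\ell-x_k^{\ell-1}} .
\end{equation}
An entry taken with probability zero has rate zero, and so does taking no entry. The list \textbf{realizes} the problem if, for each \(k\) and almost every \(u\in(a_k,b_k)\), the expected rate obtained by \(u\) is \(y_k'(u)\).

\begin{lemma}\label{l:list}
Every local problem is realized by a list whose number of optional entries is at most the degree. If the problem is closed, the last entry of each class with \(a_k<b_k\) is \((k,b_k,1)\). If \(K=1\), the cutoffs are strictly increasing.
\end{lemma}

\begin{proof}
We use induction on the number \(N\) of blocks. If \(N=0\), take the empty list. If \(N=1\) and the problem is closed, take the single entry \((k,b_k,1)\). Its rate is the required slope because \(\bb\) is tight. For the remaining problems there are two cases.

\medskip\noindent\textbf{Case 1: some grid point \(\bg\notin\{\ba,\bb\}\) is tight.}
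The restriction to \([\ba,\bg]\) is a closed problem. The functions \(y_k-y_k(g_k)\) define a problem on \([\bg,\bb]\), which is closed exactly when the original one is. Each has fewer than \(N\) blocks, and together they have \(N\). Concatenate the lists given by induction. The entries of the first list are taken exactly by the quantiles in \((a_k,g_k]\), so the second list starts from \(\bx=\bg\). The concatenation therefore realizes the problem and has the other stated properties. Its number of optional entries is at most the degree \emph{minus one}.

\medskip\noindent\textbf{Case 2: no grid point other than \(\ba\) and \(\bb\) is tight.}
Choose a class \(k\) with \(a_k<b_k\). Let its first block be \([a_k,e]\), with length \(\tau\) and slope \(\alpha\). Let \(\alpha_+\) be the slope of its next block, or \(0\) if there is none. Put \(h(x)\coloneqq H(a_k+x,\ba_{-k})-H(\ba)\). The grid point \((e,\ba_{-k})\) is not tight: it equals \(\bb\) only if \(N=1\), and then the problem is not closed. Hence \(h(\tau)>\alpha\tau\).

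The idea is to serve a fraction \(\theta\) of this block first. For \(\theta\in[0,1)\), let \(\ba^\theta\coloneqq(a_k+\theta\tau,\ba_{-k})\). Define \(y_k^\theta\) to be zero at \(a_k+\theta\tau\), equal to \(y_k-h(\theta\tau)\) on \([e,b_k]\), and affine in between. Its first slope is
\begin{equation}\label{e:alpha}
\alpha(\theta)=\frac{\alpha\tau-h(\theta\tau)}{(1-\theta)\tau}.
\end{equation}
Leave the other classes unchanged, and call the result the \emph{residual problem} on \([\ba^\theta,\bb]\). Consider the old grid with \(a_k\) replaced by \(a_k+\theta\tau\). At its points with \(s_k\ge e\), including \(\bb\), the slack is the same as before. At \(\ba^\theta\) it is zero. At the others it is continuous in \(\theta\) and positive at \(\theta=0\).

The function \(\alpha(\theta)\) is continuous, with \(\alpha(0)=\alpha\ge\alpha_+\) and \(\alpha(\theta)\to-\infty\) as \(\theta\to1\). So there is a least \(\theta<1\) at which either \(\alpha(\theta)=\alpha_+\) or a point of this grid other than \(\ba^\theta\) and \(\bb\) is tight. Fix this \(\theta\). Then \(y_k^\theta\) is increasing and concave, and the slack is non-negative on the grid. The residual problem is therefore a local problem, and it is closed exactly when the original one is. There are three possibilities.
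\begin{itemize}
\item[(a)] Class \(k\) has a next block and \(\alpha(\theta)=\alpha_+\). The two blocks merge, leaving \(N-1\) blocks, and induction applies.
\item[(b)] Possibility (a) fails, and a grid point other than \(\ba^\theta\) and \(\bb\) is tight. The residual problem has \(N\) blocks, and Case 1 applies to it.
\item[(c)] Neither holds. Then class \(k\) has a single block, with slope \(\alpha(\theta)=0\). The problem is not closed. If it were, then \(N\ge2\), so the grid point \((a_k+\theta\tau,\bb_{-k})\) would differ from \(\ba^\theta\) and \(\bb\). Its slack would be at most that of \(\bb\), since \(H\) is increasing, and (b) would hold. Delete the block by lowering \(b_k\) to \(a_k+\theta\tau\), and apply induction to the remaining \(N-1\) blocks. The resulting list has no class-\(k\) entry, so it also realizes the residual problem.
\end{itemize}
In each case, the residual problem is realized by a list whose number of optional entries is at most the original degree minus one. All its class-\(k\) cutoffs are at least \(e\). If \(\theta=0\), we are done. Otherwise put the entry \((k,e,\theta)\) in front.

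After this entry, \(\bx=\ba^\theta\), and a mass \((1-\theta)\tau\) of quantiles in \((a_k,e]\) has not taken an entry. All later class-\(k\) cutoffs are at least \(e\). These quantiles therefore behave exactly as the quantiles in \((a_k+\theta\tau,e]\) do in the residual problem, and those have the same mass. So all later vectors \(\bx^\ell\) and all later rates are those of the residual problem. Quantiles outside the chosen block obtain the required expected rate. By \eqref{e:alpha}, a quantile in the block obtains
\[
\theta\,\frac{h(\theta\tau)}{\theta\tau}+(1-\theta)\,\alpha(\theta)=\alpha .
\]
Thus the longer list realizes the original problem, within the required number of optional entries. If the problem is closed, the last entry of each class is inherited from the residual list. If \(K=1\), then (b) cannot occur, since the slack is unchanged at every grid point other than \(\ba^\theta\). In (a) and (c) the residual list does not use the cutoff \(e\). So the cutoffs are strictly increasing.
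\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Take \(Y\) and \(C\) from Appendix~\ref{a:structure}. By Lemmas~\ref{l:reduced} and~\ref{l:bra}, it suffices to construct a BRA with reduced form \(Y\) and at most \(m\) optional bids.

\paragraph{Step 1: the auction.}
On each gap put \(y_k\coloneqq Y_k-Y_k(a_k)\). In the final gap, delete the blocks of slope zero by lowering the corresponding \(b_k\). By Lemma~\ref{l:finite}, each gap becomes a local problem, whose degree is at most that of the gap. Inner gaps give closed problems. Choose lists by Lemma~\ref{l:list}, using the one-entry list for every inner gap with a single block. By Lemma~\ref{l:count}, there are at most \(m\) other inner gaps, and the lists have at most \(m\) optional entries in total.

Write \(|\bs|\coloneqq\sum_ks_k\), which is strictly increasing along \(C\). For each \(\bs\in C\), give each class \(k\) a sure bid with score \(|\bs|\) and cutoff \(s_k\). Then add the list entries as bids of their classes, with their cutoffs and probabilities, as follows.
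\begin{itemize}
\item In an inner gap, the last entry has the form \((k,b_k,1)\). Identify it with the existing class-\(k\) bid of score \(|\bb|\). Give the earlier entries strictly increasing scores in \((|\ba|,|\bb|)\).
\item In the final gap, give the entries strictly increasing scores above \(|\ba|\).
\end{itemize}
Only finitely many bids are added, and their scores are isolated. The map \(|\bs|\mapsto s_k\) is increasing and \(1\)-Lipschitz on the scores of \(C\). Hence the sets of scores are compact and the cutoff maps are continuous and increasing. All cutoffs lie in \(S_k\). This is a BRA with at most \(m\) optional bids. If \(K=1\), its cutoffs are distinct. Let \(\widehat Y\in\Y\) be its reduced form.

\paragraph{Step 2: the allocation on the chain.}
Let \(\bs\in C\). Almost surely, the sellers who submit a score at most \(|\bs|\) are exactly those with \(u_i\le s_{k(i)}\). They form an initial segment of the ranking, so \(\Delta_{\widehat Y}(\bs)=0\). If \(s_k\in(0,1)\) and both \(Y_k\) and \(\widehat Y_k\) are differentiable there, (H3) gives
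\[
\widehat Y_k'(s_k)=\partial_kH(\bs)=Y_k'(s_k).
\]
Thus \(\widehat Y_k'=Y_k'\) almost everywhere on \(C_k\).

\paragraph{Step 3: the allocation in the gaps.}
Fix a gap. Sellers with \(u_i\le a_{k(i)}\) rank ahead of all its entries, and the other sellers take its entries as in the experiment of Appendix~\ref{a:list}. In an inner gap, only the class of the last entry uses the score \(|\bb|\). Every other class has a sure bid with the same cutoff and a lower score.

So the bidders ranked at or before entry \(\ell\) form a random set that contains each class-\(k\) seller independently with probability \(x_k^\ell\). It contains \(H(\bx^\ell)\) winners in expectation. If entry \(\ell\) belongs to class \(k\), then in expectation \(n_k(x_k^\ell-x_k^{\ell-1})\) sellers submit it and \(H(\bx^\ell)-H(\bx^{\ell-1})\) of them win. Given her bid, a seller's winning probability does not depend on her quantile, and by symmetry it is the same for all members of her class. It therefore equals the rate \eqref{e:rate} divided by \(n_k\).

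Since the list realizes the local problem, \(\widehat Y_k'=Y_k'\) almost everywhere on its blocks. On the deleted blocks of the final gap, sellers abstain and both derivatives are zero. By (G2) and Step 2, \(\widehat Y=Y\). \qed

\subsection{Proof of Corollary~\ref{c:one}}
Never trading satisfies \(\pi_b\ge0\), so Theorem~\ref{t:main} applies with \(m=1\). Suppose that the resulting BRA has sure cutoffs \(B\ni0\), an optional cutoff \(d\notin B\), and reduced form \(Y\). Let \(Y^0\) and \(Y^1\) be the reduced forms of the BRAs with sure cutoffs \(B\) and \(B\cup\{d\}\).

By Lemma~\ref{l:bra}(3), all three functions equal \(H\) on \(B\), are affine between consecutive points of \(B\cup\{d\}\), and are constant above its maximum. Such a function is determined by its value at \(d\). Moreover, \(Y^0\) is affine between consecutive points of \(B\) and constant above \(\max B\). Since \(Y\) is increasing and concave,
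\[
Y^0(d)\le Y(d)\le H(d)=Y^1(d).
\]
So \(Y\) is a convex combination of \(Y^0\) and \(Y^1\). By Lemma~\ref{l:bra}(2), the corresponding lottery gives every criterion the value \(\Lambda(Y)\). \qed

\subsection{Proof of Proposition~\ref{p:reserve}}
\paragraph{Step 1: the environment.}
Fix \(\eta\in(0,1/10)\) with \(27\eta<\varepsilon(1-\gamma)\), and let \(\delta\in(0,\eta/2)\) be small. Define continuous functions \(\varphi\) and \(\omega\) by linear interpolation between the following values:
\[
\varphi=\begin{cases}2&\text{on }[0,\eta],\\ 1/2&\text{on }[\eta+\delta,1],\end{cases}
\qquad
\omega=\begin{cases}0&\text{on }[0,\delta],\\ 1&\text{on }[2\delta,5\eta],\\ 2&\text{on }[5\eta+\delta,1].\end{cases}
\]
Let \(f(q)\coloneqq\delta\varphi(q)+A(\delta-q)^+\), where \(A>0\) makes \(f\) a density, and let \(v(q)\coloneqq q+\omega(q)/\delta\). These have the stated shapes, and \(1-F(\delta)\le2\delta\).

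Offering one seller the price \(b\) yields the social surplus and the buyer payoff
\[
W(b)=\int_0^b\omega\varphi\dd q,\qquad G(b)=W(b)-\int_0^bF\dd q .
\]
We regard \(\mu\) as a measure on prices, through \(s=F(b)\). By Lemmas~\ref{l:reduced} and~\ref{l:bra}, an admissible mechanism has social surplus \(\int W\dd\mu\) and \(\pi_b\le\int G\dd\mu\), with equality for a BRA.

As \(\delta\to0\), we have \(W(b)\to W_0(b)\) and \(G(b)\to W_0(b)-b\) uniformly. Here \(W_0(0)=0\), and \(W_0\) has slopes \(2\), \(1/2\) and \(1\) on \([0,\eta]\), \([\eta,5\eta]\) and \([5\eta,1]\). In particular,
\[
W_0(\eta)=2\eta,\qquad W_0(b)=b-\eta\quad\text{for }b\ge5\eta .
\]
So for small \(\delta\) we have \(G\le W\le1\) everywhere and \(G\le-\eta/2\) on \([5\eta,1]\). Also, \(G\le W=0\) on \([0,\delta]\).

\paragraph{Step 2: a lower bound on the optimum.}
For the BRA with prices \(\{1\}\), the measure \(\mu\) is a unit mass at \(1\). For the BRA with prices \(\{\eta,1\}\), it is supported on these two prices, has total mass \(H(F(\eta))/F(\eta)\to1\), and has mass \((1-F(\eta))^{n-1}\to0\) at \(1\). Run the first with probability \(1/3\) and the second with probability \(2/3\). As \(\delta\to0\), the buyer's payoff tends to \(\eta/3\) and the social surplus tends to \(1/3+\eta\). For small \(\delta\), the optimal value is therefore at least \((1-\gamma)/3\).

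\paragraph{Step 3: an upper bound for random-reserve auctions.}
Take a random-reserve auction with \(\pi_b\ge0\). If it permits no price in \([\delta,1]\), its social surplus is zero. Otherwise let \(b^*\) be the lowest permitted price in \([\delta,1]\).

All costs in \((\delta,b^*)\) lead to the same bid, so \(\mu((\delta,b^*))=0\). A seller with cost above \(b^*\) can win only if all rivals have costs above \(\delta\), which has probability at most \(2\delta\). So \(\mu((b^*,1])\le2n\delta\). Let \(x\coloneqq\mu(\{b^*\})\). Since \(xF(b^*)\le Y(1)\le1\), we have \(x\le2\). It follows that
\[
\int W\dd\mu\le xW(b^*)+2n\delta,\qquad 0\le\pi_b\le xG(b^*)+2n\delta .
\]
If \(b^*\le5\eta\), the social surplus is at most \(2W(5\eta)+2n\delta\), which tends to \(8\eta\). If \(b^*>5\eta\), the second inequality gives \(x\le4n\delta/\eta\), so the social surplus is at most \(4n\delta/\eta+2n\delta\).

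Neither bound depends on the auction. For small \(\delta\), every such auction therefore has social surplus at most \(9\eta\). Sellers' payoffs are non-negative, so its weighted objective is also at most \(9\eta\). Its share of the optimum is at most \(27\eta/(1-\gamma)<\varepsilon\). \qed

\subsection{Proof of Proposition~\ref{p:sharp}}
(1) Let \(Y^*\) be the reduced form of the given BRA, with measure \(\mu^*\). Choose a finite measure \(\nu\) on \((0,1]\) with \(\{0\}\cup\supp\nu=B\). Define the Lipschitz function
\[
R(s)\coloneqq\int\min\{s,x\}\dd\nu(x)-\operatorname{dist}(s,B\cup D)-\sum_{d\in D}\min\{s,d\},
\]
and let \(v(q)\coloneqq R'(q)+2q\) almost everywhere. Then \(v\) is bounded, and \(R\) is the function \eqref{e:R} for \(\pi_b\). Impose the \(m\) constraints \(Y(d)\ge Y^*(d)\) for \(d\in D\). Each is given by a criterion with \(w=\mathbf 1_{[0,d]}\) and \(\beta=0\). Under these constraints,
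\[
\pi_b\le\int Y\dd\nu-\int\operatorname{dist}(s,B\cup D)\dd\mu(s)-\sum_{d\in D}Y(d)\le\int H\dd\nu-\sum_{d\in D}Y^*(d).
\]
The second inequality is an equality exactly when \(Y=H\) on \(B\), \(Y=Y^*\) on \(D\), and \(\mu\) is concentrated on \(B\cup D\). These conditions determine \(Y\). By Lemma~\ref{l:bra}, the given BRA attains both bounds. So it is optimal, and \(Y^*\) is the only optimal reduced form.

Fix \(d\in D\) and a neighborhood of \(d\) that contains no other bid. With positive probability, all rivals of seller \(1\) bid \(d\), this bid is open to her, and she is first in the tie-breaking order. Her critical cutoff is then \(d\). So \(\mu^*(\{d\})>0\).

Moreover, \(Y^*(d)<H(d)\). It suffices to find an event of positive probability on which some seller has cost at most \(d\) but no such seller wins. Suppose that all optional bids are closed to everyone. If \(d=1\), let all costs be just below \(1\); then nobody bids. If \(d<1\), let seller \(1\) have cost just below \(d\) and be last in the tie-breaking order, and let the others have costs just above \(d\). Then all sellers submit the same bid or all abstain, and seller \(1\) does not win.

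By Lemma~\ref{l:bra}(3), any BRA with reduced form \(Y^*\) has a bid with cutoff \(d\), and no such bid is sure. It therefore has at least \(m\) optional bids.

\medskip
(2) A nonempty family closed under taking subsets is a matroid if and only if, whenever \(I,J\) belong to it with \(|I\setminus J|=1\) and \(|J\setminus I|=2\), some element of \(J\setminus I\) can be added to \(I\) within the family \citep[Theorem 39.1]{schrijver}. After relabeling, there are thus feasible sets \(I=A\cup\{1\}\) and \(J=A\cup\{2,3\}\), with \(A=I\cap J\), such that \(I\cup\{2\}\) and \(I\cup\{3\}\) are infeasible.

Let sellers \(2\) and \(3\) have cost \(0\) or \(1\) with equal probability, with \(v(0)=0.6\) and \(v(1)=1.2\). Let all other costs be zero. Let the value be \(3\) for sellers in \(A\), \(1\) for seller \(1\), and \(-1\) for the rest. The unique efficient set is \(J\) if \(q_2=q_3=0\), and \(I\) otherwise. Paying each winner zero makes this rule admissible.

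Suppose that a BRA is efficient. Fix draws at which it is efficient for all four cost profiles. Sellers \(2\) and \(3\) bid when their cost is zero, since they win at \((q_2,q_3)=(0,0)\). At \((0,1)\), seller \(2\) is rejected. The earlier winners form a subset of \(I\), and \(A\cup\{2\}\) is feasible, so they include seller \(1\). Thus seller \(1\) ranks ahead of seller \(2\)'s bid at cost zero. The same holds for seller \(3\). At \((0,0)\), seller \(1\) is therefore examined when all earlier winners lie in \(A\). She wins, which is a contradiction.

\medskip
(3) We cross-check reports, in the spirit of \citet{cm}. Let both sellers have the same quality, equal to \(0\) or \(1\) with equal probability, and let \(v(0)=-1\) and \(v(1)=2\). Buy from seller \(1\) at price \(1\) if both sellers report \(1\), and otherwise do not trade. Truthful reporting is an equilibrium with non-negative payoffs, and \(\pi_b=1/2\).

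In a BRA, a sincere seller who bids at quality \(1\) also bids at quality \(0\). Trade is therefore at least as likely at quality \(0\), where its surplus is \(-1\), as at quality \(1\), where its surplus is \(1\). So the social surplus, and hence \(\pi_b\), is at most zero. \qed

\end{document}
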